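\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Distance spheres]{Distance spheres in three-dimensional Alexandrov spaces and a Ferry--Fu theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a closed subset of a three-dimensional Alexandrov space with a lower curvature bound. We prove that almost every distance sphere $S_r(F)=\{x:\dist(x,F)=r\}$ is a Lipschitz surface (with boundary where it meets the boundary of the space). J.~Rataj and L.~Zaj\'\i\v cek (2009) asked whether it is at least a topological surface. We also extend their Sard-type theorem for DC functions from dimensions $2$ and $3$ to every dimension $n$: if $s\ge0$, $0<t\le 1$ and $s+2t=n-1$, then $\Ha^t$-almost every level set meets the critical set in an $\Ha^s$-null set. The same holds for distance functions in Riemannian, Alexandrov and sufficiently smooth Minkowski spaces. The exponents are optimal already in $\R^n$, and Ferry's theorem fails in $\ell^p_3$ for $1<p<2$.
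\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonempty closed subset of a metric space, let $d_F:=\dist(\cdot,F)$, and let $S_r(F):=d_F^{-1}(r)$, $r>0$, be the \emph{distance spheres} of $F$. S.~Ferry \cite{Fe} showed that almost all distance spheres in $\R^2$ and $\R^3$ are topological manifolds, and that this fails in $\R^4$. J.H.G.~Fu \cite{Fu} showed that, for $n=2,3$, they are Lipschitz manifolds outside an $\Ha^{(n-1)/2}$-null set of radii.

J.~Rataj and L.~Zaj\'\i\v cek \cite{RZ} deduced these results from a theorem on DC functions without stationary points. This carried them over to Riemannian manifolds, to sufficiently smooth Minkowski spaces, and to Alexandrov surfaces. In a three-dimensional Alexandrov space $M$ they could treat only the part of $S_r(F)$ lying in the set $M^*$ of Perelman regular points, and $M\setminus M^*$ can have positive length. They asked \cite[Remark~6.4]{RZ} whether Ferry's theorem holds in every such $M$ without boundary, and confirmed this for convex hypersurfaces of $\R^4$ in \cite{RZ2}. In an arbitrary dimension $n$ they proved that, apart from countably many radii, $S_r(F)$ is a Lipschitz manifold outside a closed $\Ha^{n-1}$-null set. The later refinements for general closed sets that we know of concern dimension two: see \cite{RZ3} for the optimal results in the plane, and S.V.~Sabau and M.~Tanaka \cite{ST} for Finsler surfaces.

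We answer the question affirmatively, and in Fu's stronger form (Theorem~\ref{alex3}). In \emph{every} three-dimensional Alexandrov space the critical values of $d_F$ form a Lebesgue null set, and for \emph{every} other radius the whole of $S_r(F)$ is a Lipschitz manifold, with boundary $S_r(F)\cap\partial M$. The topological statement comes from an inequality of Ferry and G.~Perelman's fibration theorem. The main work is to construct bilipschitz charts of $S_r(F)$ at singular points of $M$. For this we decompose a punctured neighbourhood in $S_r(F)$ into curves, map nearby curves to each other by almost nonexpanding maps, and use arc length as an angular coordinate.

We also remove the restriction $n\in\{2,3\}$ from the DC theorem of \cite{RZ}. Let $d$ be a locally DC function without stationary points on an open subset of $\R^n$, and let $s\ge0$, $0<t\le1$, $s+2t=n-1$. Then (Theorem~\ref{dc})
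\begin{equation}\label{main}
\Ha^s\big(\Crit(d)\cap d^{-1}(r)\big)=0\quad\text{for $\Ha^t$-almost every } r.
\end{equation}
The case $s=0$ is \cite[Theorem~3.4]{RZ}. The case $t=1$ lowers the above exponent $n-1$ to $n-3$ for almost all radii. We prove \eqref{main} for distance functions in all three classes of spaces. A construction in the spirit of Ferry's shows that no pair with $s+2t<n-1$ works in $\R^n$, and that the restriction $p\ge2$ made in \cite{RZ} for the spaces $\ell^p_n$ is necessary.

In Alexandrov spaces of dimension $n\ge4$ without boundary one point stays open. Almost every distance sphere is a topological manifold outside a closed $\Ha^{n-3}$-null set, but we obtain Lipschitz charts only outside a closed set of $\sigma$-finite $\Ha^{n-3}$ measure (Theorem~\ref{alexn}).

\section{Preliminaries}

We use the terminology of \cite{RZ} and quote its arXiv version. The distance of two points is written $|xy|$, subsets carry the restricted metric, and $B(x,\rho)$ is a \emph{closed} ball. The letter $C$ denotes constants which may change from line to line. A metric space is an $m$-dimensional \emph{Lipschitz manifold} (\emph{with boundary}) if each of its points has an open neighbourhood bilipschitz equivalent to an open subset of $\R^m$ (of a closed half-space of $\R^m$). Manifolds and surfaces are allowed to be empty.

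A function is \emph{DC} if it is a difference of two convex functions, and a mapping is DC if its components are. A \emph{DC surface} is a set which is locally the graph of a DC mapping in suitable orthogonal coordinates; \emph{semiconcave surfaces} are defined likewise. For a locally Lipschitz function $d$ on an open set $G\subset\R^n$, the set $\Crit(d)$ consists of the points at which the Clarke subdifferential contains $0$. It is closed in $G$. A point $x$ is \emph{stationary} if $d'(x)=0$. We need the following facts from \cite[2.8, 2.13, 2.14, 3.1 and the proof of 3.3]{RZ}.
\medskip

(RZ1) {\it Compositions of locally DC mappings are locally DC. A locally DC mapping on an open subset of $\R^k$ is differentiable outside countably many $(k-1)$-dimensional DC surfaces (points, if $k=1$). If a locally DC function $d$ on $G\subset\R^n$ has no stationary point, then countably many $(n-1)$-dimensional DC surfaces cover $\Crit(d)$.}
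\medskip

(RZ2) {\it If $f,g$ are convex, $x\in\Crit(f-g)$, and the two-sided directional derivatives $f'(x,v)$, $g'(x,v)$ exist, then they are equal.}
\medskip

(RZ3) {\it If $d$ is locally DC (locally semiconcave) on $G\subset\R^n$, then each set $d^{-1}(r)\setminus\Crit(d)$ is an $(n-1)$-dimensional DC (semiconcave) surface.}
\medskip

Covering sums of the following kind are a standard tool in theorems of Dubovitski\u\i--Federer type, cf.\ \cite{HKK,FKR}.

\begin{definition}
Let $s\ge0$, $0<t\le1$, and let $f$ be a real function on a metric space $X$. A set $A\subset X$ is \emph{$(s,t)$-null for $f$} if for each $\ep>0$ there are countably many sets $A_i$ covering $A$ and positive numbers $\rho_i\ge\diam A_i$ with $\sum_i\rho_i^s(\diam f(A_i))^t<\ep$.
\end{definition}

Countable unions of such sets are again $(s,t)$-null. If $\vf$ is Lipschitz and $A$ is $(s,t)$-null for $f\circ\vf$, then $\vf(A)$ is $(s,t)$-null for $f$.

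\begin{lemma}\label{null}
If $A$ is $(s,t)$-null for $f$, then $\Ha^s(A\cap f^{-1}(r))=0$ for $\Ha^t$-almost every $r$.
\end{lemma}

\begin{proof}
We may assume that $\diam f(A)\le1$ and $A_i\subset A$. Let $I_i$ be the smallest closed interval containing $f(A_i)$. The (nonnormalized) Hausdorff content $\psi(r):=\Ha^s_\infty(A\cap f^{-1}(r))$ satisfies $\psi\le\sum_i\rho_i^s\chi_{I_i}$, and $\sum_i\rho_i^s|I_i|^t<\ep$. Cutting each $I_i$ into $k$ equal parts multiplies the last sum by at most $k$. So, for every $k$, the function $\psi$ has weighted covers by intervals of length at most $1/k$ with arbitrarily small sum. By \cite[2.10.24]{Fed}, the upper integral of $\psi$ with respect to $\Ha^t$ vanishes. Finally, $\Ha^s_\infty$ and $\Ha^s$ have the same null sets.
\end{proof}

For a convex function $w$, let $\partial w(B)$ be the union of its subdifferentials at the points of $B$, and $|D^2w|$ the total variation of its Hessian measure. The next estimates are well known.

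\begin{lemma}\label{conv}
If $w$ is convex on a neighbourhood of $B(x,2\rho)\subset\R^m$, then, with $C=C(m)$,
\begin{enumerate}
\item[(i)] $\diam\partial w(B(x,\rho))\le C\rho^{1-m}|D^2w|(B(x,2\rho))$,
\item[(ii)] $|D^2w|(B(x,\rho))\le C\rho^{m-1}\diam\partial w(B(x,2\rho))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two applications of the Poincar\'e inequality give an affine $l$ such that the mean of $|w-l|$ over $B(x,2\rho)$ is at most $C\rho^{2-m}|D^2w|(B(x,2\rho))$. The subgradients of the convex function $w-l$ on $B(x,\rho)$ are bounded by $C/\rho$ times this mean \cite[\S6.3]{EG}, which gives (i). For (ii), subtract a linear function so that $0\in\partial w(x)$, use $|D^2w|\le\Delta w$, and integrate by parts against a cut-off function.
\end{proof}

We also use two facts on a function $h\in BV_{\rm loc}$, whose approximate limit we denote by $\tilde h$. See \cite[Propositions 3.73 and 3.92]{AFP} for the first one. The second is the Meyers--Ziemer inequality \cite[Theorem~5.12.4]{Zi}.
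\medskip

(BV1) {\it The measure $|Dh|$ vanishes on the set where $\tilde h$ exists and equals $0$.}
\medskip

(BV2) {\it Let $h\ge0$ have compact support in $\R^m$. Let $\nu$ be a measure concentrated on the set where $\tilde h$ exists, with $\nu(B(y,\sigma))\le L\sigma^{m-1}$ for all balls. Then $\int\tilde h\,d\nu\le C(m)\,L\,|Dh|(\R^m)$.}

\section{Critical points on level sets of DC functions}

For $s=0$ the next proposition is contained in the Morse--Sard theorems of D.~Pavlica \cite{Pa} ($m=1$) and of E.M.~Landis, with a full proof by D.~Pavlica and L.~Zaj\'\i\v cek \cite{PZ} ($m=2$). Its analogues for Sobolev and H\"older mappings are proved in \cite{HKK,FKR}. Here the second derivatives are only measures, and convexity makes up for the missing integrability.

\begin{proposition}\label{stat}
Let $u,v$ be convex functions on an open convex set $V\subset\R^m$, and let $Z$ be the set of points at which $u'$ and $v'$ exist and coincide. If $s\ge0$, $0<t\le1$ and $s+2t=m$, then $Z$ is $(s,t)$-null for $g:=u-v$.
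\end{proposition}

\begin{proof}
Put $\mu:=|D^2u|+|D^2v|+\Le^m$, where $\Le^m$ is the Lebesgue measure. The assertion is local, so we assume $\mu(V)<\infty$. For $x\in Z$ write $B_\rho:=B(x,\rho)$. If $B_{2\rho}\subset V$, then Lemma~\ref{conv}(i) and $u'(x)=v'(x)$ give
\begin{equation}\label{lip}
\operatorname{Lip}(g|_{B_\rho})\le C\rho^{1-m}\mu(B_{2\rho}).
\end{equation}
Since $s+(2-m)t=m(1-t)$ and $\rho^m\le C\mu(B_{2\rho})$, the inequality $\diam g(B_\rho)\le\eta\rho^{2-m}\mu(B_{2\rho})$ implies
\begin{equation}\label{term}
(2\rho)^s(\diam g(B_\rho))^t\le C\eta^t\mu(B_{2\rho}).
\end{equation}
By \eqref{lip}, this always applies with $\eta=C$.

(i) \emph{Each set $A\subset Z$ with $\mu(A)=0$ is $(s,t)$-null.} Choose an open $U$ with $A\subset U\subset V$ and $\mu(U)<\ep$. Take a Whitney decomposition of $U$ into cubes $Q$ with $10\diam Q\le\dist(Q,\partial U)\le C\diam Q$. For each $Q$ meeting $A$ take a ball of radius $\diam Q$ centred in $A\cap Q$. These balls cover $A$, and their doubles lie in $U$ and have bounded overlap. By \eqref{term}, the covering sum is at most $C\ep$.

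(ii) Let $x\in Z$ satisfy $\mu(B_\rho\setminus Z)=o(\mu(B_\rho))$ as $\rho\to0$; this holds for $\mu$-almost all $x\in Z$. Since $\mu\ge\Le^m$, there is a sequence of radii $\rho\to0$ with
\begin{equation}\label{doub}
\mu(B_{8\rho})\le8^{m+1}\mu(B_\rho).
\end{equation}
Put $L:=\rho^{1-m}\mu(B_\rho)$. We claim that, along this sequence,
\begin{equation}\label{small}
\diam g(B_\rho)=o(L\rho).
\end{equation}

The gradient $h:=\nabla g$ is in $BV_{\rm loc}$, and $\tilde h=0$ on $Z$, because the subdifferential of a convex function is continuous at points of differentiability. By (BV1) and \eqref{doub},
$$|Dh|(B_{2\rho})\le\mu(B_{2\rho}\setminus Z)=o(\mu(B_\rho)).$$
Let $\nu$ be the restriction of $\mu$ to $Z\cap B_\rho$. Then $\nu(B(y,\sigma))\le CL\sigma^{m-1}$ for all balls. This is trivial if $\sigma\ge\rho$ or if the ball misses $B_\rho$. Otherwise $B(y,2\sigma)\subset B_{4\rho}$. The sets $\partial u(B_{4\rho})$ and $\partial v(B_{4\rho})$ have diameter at most $CL$ by Lemma~\ref{conv}(i) and \eqref{doub}, so the bound follows from Lemma~\ref{conv}(ii) and $\sigma<\rho\le CL$.

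Let $a$ be the mean of $h$ over $B_{2\rho}$. Let $\chi$ be a $(C/\rho)$-Lipschitz cut-off function supported in $B_{2\rho}$ and equal to $1$ near $B_\rho$. Applying (BV2) to $\chi|h-a|$, and then the Poincar\'e inequality, we get
$$|a|\,\mu(Z\cap B_\rho)\le CL\,|Dh|(B_{2\rho})=o(L\mu(B_\rho)).$$
So $|a|=o(L)$, and the mean of $|h|$ over $B_{2\rho}$ is at most $|a|+C\rho^{1-m}|Dh|(B_{2\rho})=o(L)$. Thus the functions $y\mapsto(g(x+\rho y)-g(x))/(L\rho)$ on the unit ball have gradients tending to $0$ in $L^1$. They vanish at $0$ and are uniformly Lipschitz by \eqref{lip} and \eqref{doub}. Hence they tend to $0$ uniformly, which is \eqref{small}.

(iii) Let $\ep>0$. By (ii) and \eqref{term}, $\mu$-almost every point of $Z$ is the centre of arbitrarily small balls $B\subset V$ with $(\diam B)^s(\diam g(B))^t\le\ep\mu(B)$. By the Vitali theorem for Radon measures, a disjoint family of such balls covers $\mu$-almost all of $Z$. Its covering sum is at most $\ep\mu(V)$, and (i) applies to the rest of $Z$.
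\end{proof}

\begin{theorem}\label{dc}
Let $n\ge2$, and let $d$ be a locally DC function without stationary points on an open set $G\subset\R^n$. Let $s\ge0$, $0<t\le1$ and $s+2t=n-1$. Then $\Crit(d)$ is $(s,t)$-null for $d$.

Consequently, for $\Ha^t$-almost every $r$, the relatively closed subset $\Crit(d)\cap d^{-1}(r)$ of $d^{-1}(r)$ is $\Ha^s$-null. The rest of $d^{-1}(r)$ is an $(n-1)$-dimensional DC surface, which is semiconcave if $d$ is locally semiconcave.
\end{theorem}

\begin{proof}
We follow the reduction used in \cite[Lemma~3.2]{RZ}. We may assume that $G$ is convex and $d=f-g$ with $f,g$ convex. By (RZ1) it suffices to show that $\vf(V)\cap\Crit(d)$ is $(s,t)$-null whenever $0\le k\le n-1$, $V\subset\R^k$ is open and $\vf:V\to G$ is locally DC. We use induction on $k$. For $k=0$ the set has at most one point.

Let $k\ge1$. After localizing, $V$ is convex, $\vf$ is Lipschitz, and $d\circ\vf=u-v$ with $u,v$ convex. The mappings $\vf$, $f\circ\vf$, $g\circ\vf$, $u$, $v$ are differentiable outside a countable union $T\subset V$ of $(k-1)$-dimensional DC surfaces. The set $\vf(T)\cap\Crit(d)$ is $(s,t)$-null by (RZ1) and the induction hypothesis.

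Let $y\in V\setminus T$ and $x:=\vf(y)\in\Crit(d)$. Since $f,g$ are locally Lipschitz, for each $w\in\R^k$ the two-sided derivatives $f'(x,\vf'(y)w)$ and $g'(x,\vf'(y)w)$ exist and equal $(f\circ\vf)'(y)w$ and $(g\circ\vf)'(y)w$. They coincide by (RZ2), so $u'(y)=v'(y)$. Apply Proposition~\ref{stat} to $u,v$, regarded as functions on $V\times\R^{n-1-k}$, and project to $V$. This shows that such points $y$ form an $(s,t)$-null set for $d\circ\vf$, which completes the induction.

The remaining assertions follow from Lemma~\ref{null} and (RZ3).
\end{proof}

\section{Minkowski spaces and Riemannian manifolds}

\begin{theorem}\label{mink}
Let $X$ have dimension $n\ge2$ and be either a normed space whose norm has a Lipschitz derivative on the unit sphere, or a connected complete smooth Riemannian manifold. Let $\emptyset\ne F\subset X$ be closed, $s\ge0$, $0<t\le1$ and $s+2t=n-1$. Then, for $\Ha^t$-almost every $r>0$, the closed set $S_r(F)\cap\Crit(d_F)$ is $\Ha^s$-null, and its complement in $S_r(F)$ is an $(n-1)$-dimensional Lipschitz manifold.
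\end{theorem}

\begin{proof}
In linear coordinates, or in any smooth chart, $d_F$ is locally semiconcave and has no stationary point outside $F$, and its critical points do not depend on the chart; see the proofs of \cite[Theorems 4.2 and 5.3]{RZ}. Apply Theorem~\ref{dc} in countably many bilipschitz charts covering $X\setminus F$.
\end{proof}

We now show that the exponents and the assumption on the norm cannot be relaxed. The use of pairs of mirror points over a Cantor set goes back to Ferry \cite{Fe}; see also \cite{RZ3}.

\begin{proposition}\label{ex}
Let $n\ge2$, $1<p\le2$, $s\ge0$, $0<t\le1$ and $s+pt<n-1$. Then there are a compact set $F\subset\ell^p_n$ and a set $E\subset(0,\infty)$ with $\Ha^t(E)>0$ such that, for each $r\in E$, the points near which $S_r(F)$ is not a topological manifold form a set of positive $\Ha^s$ measure.
\end{proposition}

\begin{proof}
Put $m:=n-1$. For a large integer $b$, the numbers $Q:=\lceil b^p\rceil$, $I:=\lceil Q^t\rceil$ and $J:=\lceil b^s\rceil$ satisfy $2\le I\le Q$ and $IJ\le(b/2)^m$. Choose distinct vectors $e(i,j)\in\{0,\dots,b-1\}^m$ with even coordinates, for $0\le i<I$ and $0\le j<J$. Define a compact set $K\subset\R^m$ and a continuous function $g$ on $K$ by letting $(i_k,j_k)$ run over all sequences of digits in
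$$x=\sum_{k\ge1}e(i_k,j_k)b^{-k},\qquad g(x):=1+4^{-p}\sum_{k\ge1}i_kQ^{-k-1}.$$
The first $k$ digits of $x$ determine a cube of side $b^{-k}$ containing $x$, its \emph{$k$-th cube}. If the digits of $x$ and $y$ first differ at place $k$, then their $k$-th cubes are at least $b^{-k}$ apart in the maximum norm. If $x$ and $y$ share the first $k-1$ digits, then
\begin{equation}\label{hol}
|g(x)-g(y)|\le4^{-p}Q^{-k}\le(b^{-k}/4)^p.
\end{equation}
Set $F:=\{(y,\pm g(y)^{1/p}):y\in K\}$. Then
$$d_F(z,0)^p=\min_{y\in K}\big(g(y)+\|z-y\|_p^p\big),$$
so $d_F(x,0)^p=g(x)$ for $x\in K$.

Fix $x\in K$ with $i_k\ne0$ for infinitely many $k$, and put $r:=g(x)^{1/p}$. For such a $k$, let $y\in K$ arise from $x$ by changing $i_k$ to $0$, so that $d_F(y,0)<r$. Let $A_k$ be the closed $(b^{-k}/3)$-neighbourhood, in the maximum norm, of the $k$-th cube of $y$. Then $x\notin A_k$. Given $y'\in K$, let $l\le k$ be maximal such that $y'$ and $x$ share the first $l-1$ digits. Then $\|z-y'\|_p\ge b^{-l}/3$ for all $z\in\partial A_k$. By \eqref{hol}, $d_F>r$ on $\partial A_k\times\{0\}$. Hence some interior point $z_k$ of $A_k$ satisfies $(z_k,0)\in S_r(F)$, and $z_k\to x$. Moreover, if $\sigma_k$ is the signed distance from $\partial A_k$, then $\Theta_k(z,h):=(\sigma_k(z),h)$ maps $S_r(F)$ into $\R^2\setminus\{0\}$.

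Suppose that $S_r(F)$ is a manifold near $(x,0)$, and let $U$ be a contractible neighbourhood of this point in $S_r(F)$. The set $S_r(F)$ is symmetric under $(z,h)\mapsto(z,-h)$. So, for large $k$, there is a path from $(x,0)$ to $(z_k,0)$ which lies in $U$ together with its mirror image. Along this path the argument of $\Theta_k$ changes by an odd multiple of $\pi$. Returning along the mirror image, we get a loop in $U$ whose image under $\Theta_k$ has odd winding number. This is a contradiction.

Let $E$ be the set of all radii obtained in this way. Since $I\ge Q^t$, the mass distribution principle (with independent uniform digits) gives $\Ha^t(g(K))>0$. We omitted only countably many sequences $(i_k)$, so $\Ha^t(E)>0$. Since $J\ge b^s$, the same principle shows that the points $x$ with a prescribed sequence $(i_k)$ form a set of positive $\Ha^s$ measure.
\end{proof}

Taking $p=2$, and then $p<2$ with $s=0$, we obtain the following.

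\begin{corollary}
In Euclidean $\R^n$, Theorems \ref{dc} and \ref{mink} fail for all $s\ge0$, $0<t\le1$ with $s+2t<n-1$. For $1<p<2$, Ferry's theorem fails in $\ell^p_3$ and Fu's $\Ha^{1/2}$ bound fails in $\ell^p_2$. In particular, no H\"older condition with exponent less than $1$ can replace the Lipschitz condition on the derivative of the norm.
\end{corollary}

\section{Alexandrov spaces}

Let $M$ be a complete Alexandrov space of finite dimension $n\ge2$ with curvature bounded below \cite{BGP}. After rescaling, the bound is $-1$. We write $\Sigma_x$ and $T_x$ for the space of directions and the tangent cone at $x$, and $\langle v,w\rangle:=|v||w|\cos\angle(v,w)$ for $v,w\in T_x$. The singular set $S_M$ consists of the points where $T_x$ is not isometric to $\R^n$.

Let $\emptyset\ne A\subset M$ be closed and $x\notin A$. Denote by $A'_x\subset\Sigma_x$ the set of directions of shortest paths from $x$ to $A$. The following facts can be found in \cite{Pet,AKP}. As $\rho\to0$, the spaces $(\rho^{-1}M,x)$ converge to $T_x$, and the functions $(d_A-d_A(x))/\rho$ converge to the concave, positively homogeneous function
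\begin{equation}\label{fv}
D_xd_A(v)=\min\{-\langle\xi,v\rangle:\ \xi\in A'_x\}.
\end{equation}
Along geodesics in $\{d_A\ge c\}$, $c>0$, the function $d_A$ is $\lambda$-concave with $\lambda=\coth c$. So, if such a geodesic runs from $x$ to $y$ and has direction $\eta$ at $x$, then
\begin{equation}\label{sc}
d_A(y)\le d_A(x)+|xy|\,D_xd_A(\eta)+\tfrac\lambda2|xy|^2.
\end{equation}

\begin{definition}
A point $x\in M\setminus F$ is a \emph{regular point of $d_F$} if $D_xd_F(\xi)>0$ for some $\xi\in\Sigma_x$. The other points of $M\setminus F$ form the set $\Crit(d_F)$.
\end{definition}

By \eqref{sc}, $x$ is critical if and only if
\begin{equation}\label{ferry}
d_F(y)\le d_F(x)+C|xy|^2\quad\text{for all $y$ near $x$},
\end{equation}
where $C$ and the size of the neighbourhood can be taken locally uniform in $M\setminus F$. This is a form of Ferry's inequality \cite[Proposition~1.5]{Fe}; cf.\ \cite[Proposition~4.6]{RZ3}. It implies that $\Crit(d_F)$ is closed in $M\setminus F$.

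\begin{theorem}\label{alex3}
Let $M$ be a three-dimensional Alexandrov space, let $\emptyset\ne F\subset M$ be closed, and put $N:=d_F(\Crit(d_F))$.
\begin{enumerate}
\item[(i)] $\Ha^1(N)=0$. If $F$ is compact, then $N$ is closed in $(0,\infty)$.
\item[(ii)] For every $r\in(0,\infty)\setminus N$, the set $S_r(F)$ is a two-dimensional Lipschitz manifold with boundary $S_r(F)\cap\partial M$.
\end{enumerate}
In particular, if $M$ has no boundary, then almost all distance spheres are Lipschitz manifolds without boundary.
\end{theorem}

We rely on the following results. The first is Perelman's DC structure \cite{PerDC}, in the form used in the proof of \cite[Theorem~6.1]{RZ}. The second comprises his conical neighbourhood and fibration theorems \cite{PerM,Ka}; see also \cite[\S2]{Fuj}. The third is the gradient flow of G.~Perelman and A.~Petrunin \cite{Pet,AKP}.
\medskip

(Per1) {\it There is an open set $M^*\supset M\setminus S_M$ such that $M^*\setminus F$ is covered by countably many bilipschitz charts $(U_i,\vf_i)$ in which $d_F\circ\vf_i^{-1}$ is locally DC and has no stationary point.}
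\medskip

(Per2) {\it Each $x\in M$ has a neighbourhood pointed homeomorphic to $T_x$. Suppose that $u=(d_{A_1},\dots,d_{A_k})$ is \emph{regular} at $x$, i.e., $\angle(\xi_i,\xi_j)>\pi/2$ for all $\xi_i\in(A_i)'_x$, $\xi_j\in(A_j)'_x$, $i\ne j$, and some $\eta\in\Sigma_x$ satisfies $D_xd_{A_i}(\eta)>0$ for all $i$. Then there is a homeomorphism, with first component $u$, of a neighbourhood of $x$ onto $B\times K$. Here $B\subset\R^k$ is open and $K$ is an open cone whose vertex corresponds to $x$. The base of $K$ is a finite set if $n-k=1$, and a finite graph if $n-k=2$.}
\medskip

(PP) {\it Let $h$ be $1$-Lipschitz and $\lambda$-concave on an open set $G\subset M$. At each $x\in G$ it has a gradient $\nabla h\in T_x$, characterized by $D_xh(v)\le\langle\nabla h,v\rangle$ for all $v$ and $D_xh(\nabla h)=|\nabla h|^2$. From each point starts a unique $1$-Lipschitz curve with right derivative $\nabla h$, defined as long as it stays in $G$. In time $\sigma$ the distance between two such curves grows at most by the factor $e^{\lambda\sigma}$, provided that the geodesics joining their simultaneous positions stay in $G$.}
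\medskip

We first estimate the critical set, in any dimension.

\begin{proposition}\label{alexcrit}
Let $M$ be an $n$-dimensional Alexandrov space, let $\emptyset\ne F\subset M$ be closed, $s\ge0$, $0<t\le1$ and $s+2t=n-1$. Then $\Crit(d_F)$ is $(s,t)$-null for $d_F$. Hence \eqref{main} holds for $d=d_F$.
\end{proposition}

\begin{proof}
Assume first that $\partial M=\emptyset$. At a point which is not critical in Clarke's sense, a Lipschitz function grows at least linearly in some direction. So \eqref{ferry} gives $\vf_i(U_i\cap\Crit(d_F))\subset\Crit(d_F\circ\vf_i^{-1})$, and $M^*\cap\Crit(d_F)$ is $(s,t)$-null by Theorem~\ref{dc}.

By \eqref{ferry}, locally in $M\setminus F$, each set $A\subset\Crit(d_F)$ with $\diam A\le\rho$ satisfies $\rho^s(\diam d_F(A))^t\le C\rho^{s+2t}=C\rho^{n-1}$. Since $\dim_HS_M\le n-2$ \cite[\S10.6]{BGP}, the set $S_M\cap\Crit(d_F)$ is $(s,t)$-null as well.

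If $\partial M\ne\emptyset$, the double $\tilde M$ is an Alexandrov space without boundary (Perelman's doubling theorem, see \cite{PetG}). The projection $\pi:\tilde M\to M$ is $1$-Lipschitz and $d_{\pi^{-1}(F)}=d_F\circ\pi$. By \eqref{ferry}, critical points of $d_F$ lift to critical points of $d_{\pi^{-1}(F)}$, so the first case applies.
\end{proof}

\begin{lemma}\label{top}
Let $u$ be regular at $x$, as in {\rm(Per2)}, with $n-k\in\{1,2\}$. Suppose that $n=3$ or that $T_x$ is homeomorphic to $\R^n$. Then $K$ is homeomorphic to $\R^{n-k}$ if $x\notin\partial M$. If $x\in\partial M$, it is homeomorphic to a closed half-space of $\R^{n-k}$, with the vertex on the boundary.
\end{lemma}

\begin{proof}
If $n=3$, each space of directions is a sphere, a projective plane, or (exactly at points of $\partial M$) a disc. So, outside a discrete set, $M$ is a topological manifold with boundary $\partial M$. The product $B\times K$ has no isolated non-manifold points. Thus, in both cases, it is a manifold near $x$, with $x$ on its boundary exactly if $x\in\partial M$.

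If $n-k=1$, the local homology at $x$ shows that the base of $K$ has two points, or one point if $x\in\partial M$. If $n-k=2$, the local homology along the rays of $K$ shows that all vertices of the base have degree one or two. The local homology at $x$ then shows that the base is a circle, or an arc if $x\in\partial M$.
\end{proof}

Successive gradient flows were used to build Lipschitz homotopies by A.~Mitsuishi and T.~Yamaguchi \cite{MY}, and the second flow below is a variant of the Sharafutdinov retraction. What matters in the next lemma is that the maps land exactly in a fibre of codimension two, and that their Lipschitz constants exceed $1$ only by a multiple of $\delta$.

\begin{lemma}\label{flow}
For each $\ep\in(0,1)$ there are $\delta_0\in(0,\ep)$ and $C_0\ge1$ with the following property. Let $A_0,A_1,A_2$ be nonempty closed subsets of an Alexandrov space of curvature $\ge-1$, and let $c_1,c_2\in\R$. Put $u_i:=d_{A_i}-c_i$ for $i=1,2$, $|u|:=\max(|u_1|,|u_2|)$ and $\Gamma:=\{|u|=0\}$. Suppose that, whenever $|u(x)|<\ep$,
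\begin{equation}\label{obt}
d_{A_i}(x)\ge\ep\quad\text{and}\quad\langle\xi_i,\xi_j\rangle\le-\ep
\end{equation}
for all distinct $i,j\in\{0,1,2\}$ and all $\xi_i\in(A_i)'_x$, $\xi_j\in(A_j)'_x$. Then:
\begin{enumerate}
\item[(i)] For each $\delta\in[0,\delta_0]$ there is a $(1+C_0\delta)$-Lipschitz map $\{|u|\le\delta\}\to\Gamma$ which moves points by at most $C_0\delta$.
\item[(ii)] There is a $C_0$-Lipschitz retraction $R:\{|u|\le\delta_0\}\to\Gamma$ with $|x\,R(x)|\le C_0|u(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $G:=\{|u|<\ep\}$ the functions $d_{A_i}$ and $h:=\min(u_1,u_2,0)$ are $\lambda$-concave with $\lambda=\coth\ep$. For $i\ne j$, \eqref{fv}, (PP) and \eqref{obt} give on $G$
\begin{equation}\label{decr}
Dd_{A_j}(\nabla d_{A_i})\le-\langle\xi_j,\nabla d_{A_i}\rangle\le-Dd_{A_i}(\xi_j)\le-\ep.
\end{equation}
Let $\Phi$ and $\Psi$ be the gradient flows of $d_{A_0}$ and $h$. Put $\delta_0:=\ep^4/24$, $U:=\{|u|\le\delta_0\}$, and
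$$P_\delta(x):=\Psi_{2\delta/\ep^3}\big(\Phi_{\delta/\ep}(x)\big),\qquad x\in U,\quad0\le\delta\le\delta_0.$$
The total time is at most $3\delta/\ep^3\le\ep/8$. So all trajectories stay in $\{|u|\le\ep/6\}$, and $|x\,P_\delta(x)|\le3\delta/\ep^3$.

If $|xy|\le\ep/2$, the geodesics joining the two trajectories have length at most $3\ep/4$ and stay in $G$. Hence $|P_\delta(x)P_\delta(y)|\le e^{3\lambda\delta/\ep^3}|xy|$. If $|xy|>\ep/2$, the bound on the displacement gives $|P_\delta(x)P_\delta(y)|\le(1+12\delta/\ep^4)|xy|$. Thus $P_\delta$ is $(1+C\delta)$-Lipschitz on $U$, with $C=C(\ep)$. Since the trajectories are $1$-Lipschitz in time, (PP) also gives $|P_\delta(x)P_{\delta'}(x)|\le C|\delta-\delta'|$.

We claim that $P_\delta(x)\in\Gamma$ if $|u(x)|\le\delta$. By \eqref{decr}, the point $x':=\Phi_{\delta/\ep}(x)$ satisfies $-2\delta/\ep\le u_i(x')\le0$ for $i=1,2$. Where $h<0$ we have $Dh(\xi_0)\ge\ep$, hence $|\nabla h|\ge\ep$, and $h$ grows along its flow at rate at least $\ep^2$. So the $\Psi$-trajectory of $x'$ first reaches $\{h=0\}$ at a time $\sigma_1\le2\delta/\ep^3$. It stops there, because $0$ is the maximum of $h$. At this point $u_1,u_2\ge0$. Suppose, say, that $u_2>0$ there, and let $\sigma_0<\sigma_1$ be the last time at which $u_2=0$. For times in $(\sigma_0,\sigma_1)$ we have $u_2>0>h$, so $h=u_1$ near the moving point. Then $u_2$ decreases by \eqref{decr}, a contradiction.

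This proves (i). For (ii) put $R(x):=P_{|u(x)|}(x)$.
\end{proof}

\begin{lemma}\label{polar}
Let $Y$ be a compact metric space and $\tau:Y\to[0,\rho_0]$ a Lipschitz function vanishing at exactly one point. Suppose that the sets $\Gamma_\rho:=\tau^{-1}(\rho)$, $0<\rho\le\rho_0$, are all simple closed curves or all arcs. Suppose also that there are $K\ge1$ and $c>0$ such that, for all $\rho,\rho'\in(0,\rho_0]$:
\begin{enumerate}
\item[(a)] the length of $\Gamma_\rho$ lies in $[\rho/K,K\rho]$, and its inner metric is at most $K$ times the metric of $Y$;
\item[(b)] if $|\rho-\rho'|\le c\rho$, there is a $(1+K|\rho-\rho'|/\rho)$-Lipschitz map $\Gamma_{\rho'}\to\Gamma_\rho$ which moves points by at most $K|\rho-\rho'|$.
\end{enumerate}
Then $Y$ is bilipschitz equivalent to the closed disc, respectively half-disc, of radius $\rho_0$, with $\tau$ corresponding to the distance from the centre.
\end{lemma}

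\begin{proof}
Let $J:=\R/\Z$ for closed curves and $J:=[0,1]$ for arcs. By a \emph{parametrization} of $\Gamma_\rho$ we mean a homeomorphism $J\to\Gamma_\rho$ of constant speed. We first show that, if $\eta:=|\rho-\rho'|/\rho$ is small enough in terms of $K$ and $c$, then for each parametrization $\gamma$ of $\Gamma_\rho$ there is a parametrization $\bar\gamma$ of $\Gamma_{\rho'}$ with
\begin{equation}\label{close}
|\gamma(\theta)\bar\gamma(\theta)|\le C|\rho-\rho'|,\qquad\theta\in J.
\end{equation}

Let $\ell,\ell'$ be the lengths of $\Gamma_\rho,\Gamma_{\rho'}$, and take $P:\Gamma_\rho\to\Gamma_{\rho'}$ and $\bar P:\Gamma_{\rho'}\to\Gamma_\rho$ from (b). These maps are $(1+C\eta)$-Lipschitz for the inner metrics too. By (a), $\bar P\circ P$ moves points by at most $C\eta\ell$ in the inner metric.

For closed curves, $\bar P\circ P$ is therefore homotopic to the identity. So $P$ and $\bar P$ have degree $\pm1$ and are onto, whence $|\ell/\ell'-1|\le C\eta$. Choose the initial point and orientation of $\bar\gamma$ so that $\bar\gamma^{-1}\circ P\circ\gamma$ lifts to a function $q:[0,1]\to\R$ with $q(0)=0$ and $q(1)=1$.

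For arcs, $\bar P\circ P$ sends the endpoints of $\Gamma_\rho$ to points at inner distance at least $(1-C\eta)\ell$. Hence so does $P$, with a larger $C$. Thus $\ell'\ge(1-C\eta)\ell$, and by symmetry $|\ell/\ell'-1|\le C\eta$. For a suitable orientation of $\bar\gamma$, the function $q:=\bar\gamma^{-1}\circ P\circ\gamma$ satisfies $q(0)\le C\eta$ and $q(1)\ge1-C\eta$.

In both cases $q$ is $(1+C\eta)$-Lipschitz, so
$$q(1)-(1+C\eta)(1-\theta)\le q(\theta)\le q(0)+(1+C\eta)\theta.$$
Hence $|q(\theta)-\theta|\le C\eta$. Since $\bar\gamma(q(\theta))=P(\gamma(\theta))$, this gives \eqref{close}.

For large $k$ consider the radii $\rho_0(1-1/k)^j$, $j\ge0$. Choose parametrizations $\gamma_\rho$ for these radii one after another, using \eqref{close}. By summation, $|\gamma_\rho(\theta)\gamma_{\rho'}(\theta)|\le C(\rho'-\rho)$ for any two such radii $\rho\le\rho'$. By (a), $|\gamma_\rho(\theta)\gamma_\rho(\theta')|$ is comparable to $\rho\dist_J(\theta,\theta')$. As $\tau$ is Lipschitz, $\rho'-\rho\le C|\gamma_\rho(\theta)\gamma_{\rho'}(\theta')|$. These three estimates show that $|\gamma_\rho(\theta)\gamma_{\rho'}(\theta')|$ is comparable to $(\rho'-\rho)+\rho\dist_J(\theta,\theta')$, uniformly in $k$.

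So the maps $\rho e^{i\omega\theta}\mapsto\gamma_\rho(\theta)$, with $\omega=2\pi$ for closed curves and $\omega=\pi$ for arcs, are uniformly bilipschitz. As $k\to\infty$, their domains become dense in the disc or half-disc, and by (b) their images become dense in $Y$. A subsequence of the closures of their graphs converges in the Hausdorff metric. The limit is the graph of the required bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alex3}]
Proposition~\ref{alexcrit} with $s=0$, $t=1$ gives $\Ha^1(N)=0$. If $F$ is compact, then $\Crit(d_F)\cap d_F^{-1}[a,b]$ is compact for $0<a<b$, so $N$ is closed in $(0,\infty)$.

Let $r\notin N$ and $S:=S_r(F)$. By Lemma~\ref{top}, $S$ is a topological surface with boundary $S\cap\partial M$. Fix $p\in S$. We shall verify the assumptions of Lemma~\ref{polar} for a neighbourhood of $p$ in $S$.
\smallskip

\emph{Step 1: the curves.} Put $f:=D_pd_F$. Directions of geodesics are dense in $\Sigma_p$, so there is a unit speed geodesic $\gamma$ from $p$ whose direction $\xi$ satisfies $a:=f(\xi)\in(0,1]$. Set $p_\rho:=\gamma(\rho/2)$. The difference quotients of $\rho\mapsto|xp_\rho|-\rho$ lie in $[-3/2,-1/2]$. So, for $x$ near $p$, this function has a unique zero $\tau(x)$. The function $\tau$ is $2$-Lipschitz, $\frac23|xp|\le\tau(x)\le2|xp|$, and
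\begin{equation}\label{tau}
\big||xp_\rho|-\rho\big|\le\tfrac32|\tau(x)-\rho|.
\end{equation}
For small $\rho>0$ put
$$\Gamma_\rho:=S\cap\tau^{-1}(\rho)=\{x\in S:\ |xp_\rho|=\rho\}.$$
The centre is shifted from $p$ to $p_\rho$ in order to obtain strictly obtuse angles in the next step.
\smallskip

\emph{Step 2: uniform regularity.} In this step distances are measured in $\rho^{-1}M$, $\rho\le1$. Put $\kappa:=a/1000$, $A_1:=F$, $A_2:=\{p_\rho\}$, $u_1:=d_{A_1}-r/\rho$, $u_2:=d_{A_2}-1$, and
$$A_0:=\{\min(u_1,u_2)\ge a\kappa/5\}.$$
For small $\rho$ this set contains $\gamma(2\rho)$. We claim that the hypothesis of Lemma~\ref{flow} holds for all small $\rho$ with one $\ep>0$. It suffices to consider a sequence $\rho\to0$ and points $x=x_\rho$ with $|u(x)|\to0$, and to verify \eqref{obt} at $x$ along a subsequence, with a fixed positive constant.

The points $p_\rho$ converge to $e:=\xi/2\in T_p$, and $f(e)=a/2$. Along a subsequence, $x\to v\in T_p$ with $f(v)=0$ and $|ve|=1$. In particular, $1/2\le|v|\le3/2$. For $\beta\ge1$ the law of cosines gives
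$$\dist(\beta v,e)^2=(\beta^2-\beta)|v|^2+\tfrac34\beta+\tfrac14\ge\Big(\frac{1+\beta}2\Big)^2.$$
So $w:=(1+4\kappa)v$ satisfies $f(w)=0$, $|vw|\le6\kappa$ and $1+2\kappa\le|we|\le2$. Let $w'$ be the point at distance $\kappa$ from $w$ on a geodesic from $w$ to $e$. Then $|vw'|\le7\kappa$ and $|w'e|\ge1+\kappa$, and $f(w')\ge a\kappa/4$ by concavity. Hence points converging to $w'$ eventually lie in $A_0$, and eventually
$$a\kappa/6\le d_{A_0}(x)\le8\kappa.$$

Let $\xi_0\in(A_0)'_x$. Along the corresponding shortest path both $u_1$ and $u_2$ gain at least $a\kappa/6$, and they are $2$-concave there. By \eqref{sc},
$$D_xu_i(\xi_0)\ge a/48-8\kappa\ge a/100,\qquad i=1,2.$$
Let $\xi_2\in(A_2)'_x$. The corresponding path has length tending to $1$. Along it $u_1$ is $O(\rho)$-concave and gains $a/2+o(1)$. So $D_xu_1(\xi_2)\ge a/4$ eventually. By \eqref{fv}, we have obtained \eqref{obt} with the constant $a\kappa/6$, and the claim follows.
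\smallskip

We return to the metric of $M$. With $\delta_0$ and $C_0$ independent of $\rho$, Lemma~\ref{flow}(ii) gives $C_0$-Lipschitz retractions $R_\rho$ onto $\Gamma_\rho$, defined on
$$U_\rho:=\big\{x:\ |d_F(x)-r|\le\delta_0\rho,\ \big||xp_\rho|-\rho\big|\le\delta_0\rho\big\}.$$
Put $c:=\delta_0/2$. By \eqref{tau}, $U_\rho$ contains $\Gamma_{\rho'}$ whenever $|\rho-\rho'|\le c\rho$. Lemma~\ref{flow}(i), with $\delta=\frac32|\rho-\rho'|/\rho$, yields condition (b) of Lemma~\ref{polar}. Moreover, $(d_F,d_{\{p_\rho\}})$ is regular at each point of $\Gamma_\rho$. By Lemma~\ref{top}, $\Gamma_\rho$ is a compact one-dimensional manifold with boundary $\Gamma_\rho\cap\partial M$.
\smallskip

\emph{Step 3: $\diam\Gamma_\rho\ge\rho/C$ for small $\rho$.} The function $f$ takes both signs on the connected surface $\Sigma_p$, which no single point disconnects. So it has at least two zeros there. The corresponding rays contain distinct points $v_1,v_2$ with $f(v_i)=0$ and $|v_ie|=1$. Take points of $\rho^{-1}M$ converging to $v_1$ and $v_2$. By Lemma~\ref{flow}(ii), $R_\rho$ moves them by $o(\rho)$ in $M$. Hence $\liminf_{\rho\to0}\rho^{-1}\diam\Gamma_\rho\ge|v_1v_2|>0$.
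\smallskip

\emph{Step 4: $\Gamma_\rho$ is connected.} Put $W:=S\cap\{0<\tau\le\rho\}$ and $\sigma_j:=(1-c)^j\rho$. On $S\cap\{\sigma_{j+1}\le\tau\le\sigma_j\}$ define $R:=R_{\sigma_0}\circ\dots\circ R_{\sigma_j}$. These definitions agree on overlaps and give a continuous retraction $R:W\to\Gamma_\rho$.

Suppose that $\Gamma_\rho$ is a disjoint union of nonempty compact sets $\Gamma'$ and $\Gamma''$. Since $S$ is a surface, $p$ has an open neighbourhood $V$ in $S$ such that $V\setminus\{p\}$ is a connected subset of $W$. We may assume that $R$ maps it into $\Gamma'$. Then $R^{-1}(\Gamma'')$ is nonempty, compact, and open in $W$. Let $\tau$ attain its minimum on this set at $x$. By (b), points of $\Gamma_{\rho'}$ with $\rho'<\tau(x)$ come arbitrarily close to $x$. This is a contradiction.

So $\Gamma_\rho$ is a simple closed curve or an arc. If $p\notin\partial M$, it is a closed curve for all small $\rho$. If $p\in\partial M$, then $S\cap\partial M$ contains an arc starting at $p$. This arc meets $\Gamma_\rho$ for all small $\rho$, so these sets are all arcs.
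\smallskip

\emph{Step 5: condition {\rm(a)}.} If $x,y\in\Gamma_\rho$ and $|xy|\le\delta_0\rho$, then a geodesic from $x$ to $y$ lies in $U_\rho$. Its image under $R_\rho$ joins $x$ to $y$ in $\Gamma_\rho$ and has length at most $C_0|xy|$. The ball $B(p,2\rho)\supset\Gamma_\rho$ can be covered by a number, independent of $\rho$, of open sets of diameter at most $\delta_0\rho$. As $\Gamma_\rho$ is connected, its inner diameter, and hence its length, is at most $C\rho$. This also bounds the inner distance by $C|xy|$ when $|xy|>\delta_0\rho$. Together with Step~3, this is (a).
\smallskip

Thus Lemma~\ref{polar} applies to $Y:=S\cap\{\tau\le\rho_0\}$ for small $\rho_0$, and gives a bilipschitz chart of $S$ at $p$.
\end{proof}

Our last result treats higher dimensions. It uses the following theorem of N.~Li and A.~Naber \cite{LN}.
\medskip

(LN) {\it If $\partial M=\emptyset$, then $S_M$ is covered, up to an $\Ha^{n-2}$-null set, by countably many Lipschitz images of subsets of $\R^{n-2}$.}

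\begin{theorem}\label{alexn}
Let $M$ be an Alexandrov space of dimension $n\ge4$ without boundary, and let $\emptyset\ne F\subset M$ be closed. Then, for almost every $r>0$:
\begin{enumerate}
\item[(i)] $S_r(F)$ is an $(n-1)$-dimensional Lipschitz manifold outside a closed set of $\sigma$-finite $\Ha^{n-3}$ measure;
\item[(ii)] $S_r(F)$ is an $(n-1)$-dimensional topological manifold outside a closed $\Ha^{n-3}$-null set.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases the points of $S_r(F)$ which have no chart form a closed set, so only its size is in question. Put
$$Z:=\Crit(d_F)\cup\bigcup_i\vf_i^{-1}\big(\Crit(d_F\circ\vf_i^{-1})\big).$$
By Theorem~\ref{dc} and Proposition~\ref{alexcrit}, $\Ha^{n-3}(Z\cap S_r(F))=0$ for almost all $r$. By (Per1) and (RZ3), $S_r(F)$ has a bilipschitz chart at each point outside $Z\cup S_M$. Now (i) follows from (LN) and Eilenberg's inequality \cite[2.10.25]{Fed}
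$$\int^*\Ha^{n-3}(A\cap S_r(F))\,dr\le C\,\Ha^{n-2}(A).$$

By the same inequality, for (ii) it suffices to find a topological chart of the distance sphere through $p$ for $\Ha^{n-2}$-almost every $p\in S_M\setminus(F\cup Z)$. We use (LN), Rademacher's theorem, and B.~Kirchheim's differentiability theorem and area formula \cite{Ki}. They show that almost every such $p$ equals $\psi(x)$, where $\psi:E\to M$ is Lipschitz, $x$ is a density point of $E\subset\R^{n-2}$, $d_F\circ\psi$ is differentiable at $x$, and
$$|\psi(y)\psi(z)|=\|y-z\|+o(|y-x|+|z-x|),\qquad y,z\in E,$$
for some norm $\|\cdot\|$. Blowing up $\psi$ at $x$, we get an isometric embedding $\iota:(\R^{n-2},\|\cdot\|)\to T_p$ which sends $0$ to the vertex and for which $f\circ\iota$ is linear, where $f:=D_pd_F$. Its image is a union of lines through the vertex. By the splitting theorem it lies in the Euclidean factor of $T_p$, and therefore $\iota$ is linear. So $T_p$ is the product of $\R^{n-2}$ and a cone over a circle, and $f$ is linear on the first factor. In particular, $T_p$ is homeomorphic to $\R^n$, and $f$ vanishes on a Euclidean subspace of dimension $n-3$.

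This subspace contains $n-2$ directions $\eta_0,\dots,\eta_{n-3}$ with pairwise obtuse angles. Since $f$ is concave and somewhere positive, a small perturbation makes all $f(\eta_i)$ positive. After another one, each $\eta_i$ is the direction of a geodesic from $p$. Let $q_i$ be an interior point of this geodesic, so that $\{q_i\}'_p=\{\eta_i\}$. By \eqref{fv}, the mapping $(d_F,d_{\{q_1\}},\dots,d_{\{q_{n-3}\}})$ is regular at $p$, with $\eta=\eta_0$. By Lemma~\ref{top}, a neighbourhood of $p$ is homeomorphic to $B\times\R^2$, with $B\subset\R^{n-2}$ open and with $d_F$ as the first coordinate. This gives the required chart.
\end{proof}

\begin{remark}
By Proposition~\ref{ex}, the exponent $n-3$ cannot be lowered in (i) or (ii). We do not know whether the exceptional set in (i) can always be taken $\Ha^{n-3}$-null, as it can in Theorems \ref{mink} and \ref{alex3}.
\end{remark}

\end{document}
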